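\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}[condition]{Remark}
\newtheorem{example}[condition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[condition]{Theorem}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{prop}[condition]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\ind{\mathbf{1}}
\newcommand\dd{\mathrm{d}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Ic{\mathcal{I}}
\newcommand\weak{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\logit}{logit}
\allowdisplaybreaks[1]

\begin{document}

\title{Asymptotic normality of multivariate rank statistics with arbitrary scores under dependence}
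\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under independence, a linear rank statistic is asymptotically normal as soon as its score function is square integrable. Under dependence, the known limit theorems require scores that are piecewise smooth or of bounded variation. We show that no regularity of the scores is needed. For random samples from a copula whose density satisfies a Fisher information condition with some exponent larger than two, we prove a finite-sample moment inequality for all score arrays and deduce H\'ajek's representation for every square-integrable score function. For bivariate copulas with maximal correlation less than one, the same condition with exponent two is necessary. We also treat serial rank statistics of time series, including Gaussian ARMA processes and Markov chains generated by the usual copula families, where a moment of order $2+\delta$ of the scores is enough.
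\end{abstract}

\section{Introduction}

Much of copula methodology consists of averaging a function over ranks. Statistics for testing independence, pseudo-likelihood scores, rank autocorrelations and many copula estimators are of the form
\[
T_n=\sum_t a_n(\bm R_t),
\]
where $\bm R_t$ collects the componentwise ranks of one observation, or of a few consecutive ones, and $a_n$ is a discretized score function $J$. If the margins were known, the central limit theorem would ask for nothing but a moment of $J$. It is natural to wonder whether ranks need more.

Under independence they do not. For a bivariate sample with independent components, the variance formula of \citet{Hoe51} gives
\begin{equation}\label{eq:null}
\Var (T_n)\le 2n\,\Exp\{a_n(\bm R_1)^2\}
\end{equation}
for every array $a_n$. An inequality of this kind allows one to replace any square-integrable score function by a smooth one, which is the basis of the theory of \citet{Haj61}. See \citet{HalIngPur85} and \citet{HaeMasTur00} for serial rank statistics of white noise.

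Under a fixed dependent distribution, all limit theorems that we know of restrict the shape of $J$. \citet{Bhu64}, \citet{RuyShoZwe72} and \citet{Ruy74} consider products of smooth univariate functions, in the last paper with finitely many jumps. Scores that are continuously differentiable or of bounded Hardy--Krause variation are treated by \citet{FerRadWeg04}, \citet{VanWel07} and \citet{RadWegZha17}, and serial rank statistics of mixing sequences by \citet{HarPur90}. The starting point of the present paper is the work of \citet{BerBucVol17}, who point out that a general tool for rank statistics of dependent observations is missing. From their weighted limit theorem for the empirical copula process they derive, in their Theorem~3.3, asymptotic normality for unbounded bivariate scores of locally bounded Hardy--Krause variation under five integral conditions. \citet{BerSeg18} extend the weighted limit theorem to the empirical beta copula. The indicator of a disc already falls outside these classes of scores.

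The obstacle is easily described. Changing one observation moves a positive fraction of all ranks by one, and this can change each of the corresponding scores by a quantity of order one. Neither a Taylor expansion nor the Efron--Stein inequality is then of any use. The variance inequality of \citet{Haj68} for simple linear rank statistics under alternatives gets around the problem by assuming monotone scores.

Our main result is a counterpart of \eqref{eq:null} under dependence, valid for all arrays and all sample sizes. For random samples we show that
\[
\Exp|T_n-\Exp T_n|\le K\sqrt n\,\big[\Exp\{a_n(\bm R_1)^2\}\big]^{1/2},
\]
provided the logarithmic derivatives of the copula density satisfy a moment condition with some exponent $\gamma>2$. The Gaussian, Student, Clayton, Gumbel and Frank copulas qualify. Asymptotic normality follows for every square-integrable $J$, in any dimension. The exponent two is critical, since the condition with $\gamma=2$ turns out to be necessary. For time series we bound the variance of an arbitrary serial rank statistic by a moment of order $q>2$ of its scores. This gives the central limit theorem under the moment condition that is customary for mixing sequences with known margins.

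The proofs rest on two ideas. First, we uncover all coordinates of all observations in increasing order of size. A rank that has been uncovered never changes again, so only ranks of variables that are still random get shifted. Second, such a shift can be undone by exchanging neighbouring values, which hardly changes the likelihood. The filtration is the one of survival analysis \citep{Aal78,EfrJoh90}. The passage from a moment inequality to a limit theorem follows \citet{Haj68}.

The paper proceeds as follows. Section~\ref{sec:main} contains the main results. In Section~\ref{sec:app} we verify their conditions for standard models and remove the regularity assumptions on the scores from the theorem of \citet{BerBucVol17}. Proofs are given in Section~\ref{sec:proofs} and rely on auxiliary results collected in Section~\ref{sec:aux}.

\section{Rank statistics with arbitrary scores}\label{sec:main}

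Let $(\bm X_t)_{t\in\Z}$ be a strictly stationary sequence in $\R^d$ with continuous marginal c.d.f.s $F_1,\dots,F_d$, and put $U_{tj}=F_j(X_{tj})$. Let $R_{tj}$ be the rank of $X_{tj}$ among $X_{1j},\dots,X_{nj}$. Under our conditions there are no ties, almost surely. Fix a lag $m\ge0$, set $D=d(m+1)$ and $[n]=\{1,\dots,n\}$, and define
\[
\bm S_t=(\bm R_t,\dots,\bm R_{t+m})\in[n]^D,\qquad \bm V_t=(\bm U_t,\dots,\bm U_{t+m}).
\]
The law $C$ of $\bm V=\bm V_0$ is a $D$-dimensional copula. If it has a density $c$ in the Sobolev space $W^{1,1}_{\rm loc}((0,1)^D)$, we write $\lambda_i=\partial_ic/c$, with $\lambda_i=0$ where $c=0$. For arbitrary arrays $a_t:[n]^D\to\R$, let
\[
T_n=\sum_{t=1}^{n-m}a_t(\bm S_t),\qquad
\|a\|_q=\Big\{\frac1n\sum_{t=1}^{n-m}\Exp|a_t(\bm S_t)|^q\Big\}^{1/q}.
\]
We consider two settings. The first one concerns random samples and involves the quantity
\[
\kappa_\gamma=\max_{j}\sup_{0<u<1/2}u^{\gamma-1}\,\Exp\big\{|\lambda_j(\bm U_0)|^\gamma\,\ind(u\le U_{0j}\le1-u)\big\}.
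\]

\begin{condition}\label{cond:iid}
The $\bm X_t$ are independent, $m=0$, the copula has a density in $W^{1,1}_{\rm loc}((0,1)^d)$, and $\kappa_\gamma<\infty$ for some $\gamma>2$.
\end{condition}

For instance, $\kappa_\gamma$ is finite if the conditional $\gamma$th moment of $U_{0j}(1-U_{0j})\lambda_j(\bm U_0)$ given $U_{0j}$ is bounded for each $j$. The density may be unbounded and may vanish on open sets. The second setting allows for serial dependence and any lag $m$. Write $\logit u=\log\{u/(1-u)\}$.

\begin{condition}\label{cond:ts}
There is a stationary sequence $Z=(Z_t)_{t\in\Z}$ in a Polish space, with $\beta$-mixing coefficients $\beta(k)$ that decay geometrically, such that, given $Z$, the $\bm U_t$ are independent with positive densities $f(\cdot\mid Z_t)$. These densities satisfy
\[
|\log f(\bm u\mid z)-\log f(\bm v\mid z)|\le L(z)\sum_{j=1}^d|\logit u_j-\logit v_j|,
\]
where $L(Z_0)$ has finite moments of all orders.
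\end{condition}

The sequence $Z$ need not be part of the model. We construct it for Markov chains and Gaussian processes in Proposition~\ref{prop:models}.

\begin{theorem}[Moment inequalities for rank statistics]\label{theo:ineq}
The following bounds hold for all $n>m$ and all arrays $a_1,\dots,a_{n-m}$.
\begin{itemize}
\item[(a)] Under Condition~\ref{cond:iid},
\[
\Exp|T_n-\Exp T_n|\le K\sqrt n\,\|a\|_2,
\]
where $K$ depends only on $d$, $\gamma$ and $\kappa_\gamma$.
\item[(b)] Under Condition~\ref{cond:ts}, for every $q>2$,
\[
\Var(T_n)\le Kn\,\|a\|_q^2,
\]
where $K$ depends only on $q$, $m$ and the law of the process.
\end{itemize}
\end{theorem}

To state the limit theorem, let $J\in L^q(C)$ have mean $\mu$ and put
\begin{align}
\tilde J(\bm v)&=J(\bm v)-\mu+\sum_{i=1}^DJ_i^*(v_i),\nonumber\\
J_i^*(u)&=-\Exp\{J(\bm V)-\mu\mid V_i=u\}-\Exp\big[J(\bm V)\lambda_i(\bm V)\{\ind(u\le V_i)-V_i\}\big].\label{eq:corr}
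\end{align}
If $J$ is smooth with compact support in $(0,1)^D$, integration by parts turns \eqref{eq:corr} into the familiar correction for estimated margins,
\begin{equation}\label{eq:corr2}
J_i^*(u)=\int\partial_iJ(\bm v)\{\ind(u\le v_i)-v_i\}\,\dd C(\bm v).
\end{equation}

\begin{theorem}[H\'ajek representation under dependence]\label{theo:clt}
Suppose that Condition~\ref{cond:iid} holds and $q=2$, or that Condition~\ref{cond:ts} holds and $q>2$. Let $J\in L^q(C)$ and let $T_n=\sum_{t=1}^{n-m}a_n(\bm S_t)$, where
\begin{equation}\label{eq:scores}
\frac1n\sum_{t=1}^{n-m}\Exp|a_n(\bm S_t)-J(\bm V_t)|^q\to0.
\end{equation}
Then
\[
\frac{T_n-\Exp T_n}{\sqrt n}=\frac1{\sqrt n}\sum_{t=1}^n\tilde J(\bm V_t)+o_P(1)\weak N(0,\sigma_J^2),
\]
where $\sigma_J^2=\sum_{t\in\Z}\Cov\{\tilde J(\bm V_0),\tilde J(\bm V_t)\}\in[0,\infty)$.
\end{theorem}

Requirement \eqref{eq:scores} is the one used under independence, and it does not restrict $J$. With $\theta$ uniform on $[n-m]$ and independent of the data, the exact scores $a_n(\bm r)=\Exp\{J(\bm V_\theta)\mid\bm S_\theta=\bm r\}$ always satisfy it. This is clear for uniformly continuous $J$, and conditional expectation is a contraction on $L^q$. Scores that do not depend on the unknown distribution, and centring at $\mu$, are discussed in Section~\ref{subsec:scores}.

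Compared with earlier work, we ask less of the scores and more of the copula. The next theorem shows that this cannot be avoided. Its hypothesis is a weak consequence of either of the two preceding conclusions.

\begin{theorem}[Necessity]\label{theo:nec}
Let the $\bm X_t$ be independent, $d=2$ and $m=0$, and let $C$ be any copula with maximal correlation less than one. Suppose that $T_n=\sum_ta_n(\bm R_t)$ satisfies $T_n-\Exp T_n=O_P(\sqrt n)$ whenever $\Exp\{a_n(\bm R_1)^2\}\to0$. Then $C$ has a density in $W^{1,1}_{\rm loc}((0,1)^2)$, and $\kappa_2<\infty$.
\end{theorem}

\begin{remark}
(i) Let $c(u,v)=1+\psi(u)\psi(v)$ with $\psi(u)=\operatorname{sign}(u-\frac12)|u-\frac12|^{1/2}$. Then $\kappa_\gamma<\infty$ for $1<\gamma<2$ but $\kappa_2=\infty$. Hence no exponent below two will do in Condition~\ref{cond:iid}. Some restriction on the maximal correlation is needed in Theorem~\ref{theo:nec}, because $T_n$ is constant under the comonotone copula.

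(ii) We do not know whether $\kappa_2<\infty$ is sufficient. We also make no claim that Condition~\ref{cond:ts} is necessary, and it is more restrictive than geometric mixing.
\end{remark}

\section{Applications}\label{sec:app}

We first show that the conditions hold in the models most often used with ranks, and then turn to unbounded and discontinuous scores.

\subsection{Copula families and time series models}

Call a positive copula density \emph{logistically smooth} if $\log c$, as a function of the variables $y_i=\logit u_i$, has bounded partial derivatives of every order $k\ge1$. A random sample from such a copula satisfies Condition~\ref{cond:iid}, and also Condition~\ref{cond:ts} with constant $Z$.

\begin{prop}\label{prop:models}
\begin{itemize}
\item[(i)] Nonsingular Student copulas, Clayton copulas with positive parameter, and the bivariate Gumbel and Frank copulas are logistically smooth. Random samples from a nonsingular Gaussian copula satisfy Condition~\ref{cond:iid}.
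\item[(ii)] Condition~\ref{cond:ts} holds if $(\bm U_t)$ is a geometrically $\beta$-mixing Markov chain and the density of $(\bm U_0,\bm U_1)$ is logistically smooth.
\item[(iii)] Condition~\ref{cond:ts} holds if the components of $(\bm X_t)$ are strictly increasing transformations of those of a Gaussian vector ARMA process whose spectral density is positive definite at all frequencies.
\end{itemize}
\end{prop}

Univariate Markov chains generated by the Clayton and Gumbel copulas, and by Student copulas with at least two degrees of freedom, are geometrically $\beta$-mixing \citep{CheWuYi09}. So are those generated by the Frank copula, whose density is bounded away from zero. Part (ii) therefore covers the standard copula-based Markov models, including tail dependent ones.

\subsection{Unbounded and discontinuous scores}\label{subsec:scores}

Theorem~\ref{theo:clt} centres the statistic at its expectation. As in the univariate theory \citep{Hoe73}, a little more integrability allows one to centre at $\mu$. Put $g(\bm v)=\min_iv_i(1-v_i)$, and let $\lceil\cdot\rceil$ act componentwise.

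\begin{theorem}\label{theo:mu}
Suppose that Condition~\ref{cond:ts} holds. Let $J$ be measurable with $|J|\le Kg^{-\omega}$ for some $\omega\in(0,1/2)$, and let $a_n(\bm r)$ be the average of $J$ over the cell $\{\bm v:\lceil n\bm v\rceil=\bm r\}$. Then
\[
\sqrt n\Big\{\frac1{n-m}\sum_{t=1}^{n-m}a_n(\bm S_t)-\mu\Big\}=\frac1{\sqrt n}\sum_{t=1}^n\tilde J(\bm V_t)+o_P(1)\weak N(0,\sigma_J^2).
\]
If $J$ is continuous almost everywhere, the same holds for $a_n(\bm r)=J\{\bm r/(n+1)\}$, with $\mu$ replaced by $\Exp\, a_n(\lceil n\bm V\rceil)$.
\end{theorem}

The growth condition is that of Theorem~3.3 in \citet{BerBucVol17}. Their other assumptions on $J$ have been dropped, and the dimension is arbitrary. For merely measurable $J$ some averaging is indispensable, because the grid is a null set. If $m=0$, the first statistic in the theorem is the integral of $J$ with respect to the empirical checkerboard copula.

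\begin{example}[Serial rank statistics]
Let $d=1$. In the models of Proposition~\ref{prop:models}, Theorem~\ref{theo:mu} applies to every measurable function of $m+1$ consecutive ranks that obeys the growth bound. This includes rank autocorrelations with any measurable scores of logarithmic growth. It also includes the relative frequency with which $m+1$ consecutive pseudo-observations fall into a given Borel set, such as the set on which a sum of losses exceeds a threshold.
\end{example}

\begin{example}[Counts]
Theorem~\ref{theo:ineq} is not confined to scores that converge. Under Condition~\ref{cond:iid}, the number $N_A$ of rank vectors in an arbitrary set $A\subset[n]^d$ satisfies
\[
\Exp|N_A-\Exp N_A|\le K(\Exp N_A)^{1/2},
\]
just as a binomial variable does. For the empirical copula this reads
\[
\sqrt n\,\Exp|\hat C_n(\bm u)-\Exp\hat C_n(\bm u)|\le K\{\Exp\hat C_n(\bm u)\}^{1/2}
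\]
for all $n$ and $\bm u$, a pointwise bound at the critical weight exponent $1/2$.
\end{example}

\section{Proofs}\label{sec:proofs}

Throughout, $K$ denotes constants that may change from line to line and depend neither on $n$ nor on the arrays. The times $t,\dots,t+m$ form \emph{window} $t$. For $\ell\ge1$ we put
\[
a_t^\ell=\max\{|a_t(\bm r)|:|\bm r-\bm S_t|_\infty\le\ell\}.
\]
A vector $\bm r\in[n]^D$ is \emph{admissible} if those of its entries that belong to the same coordinate $j\in[d]$ are distinct. We may assume that the arrays vanish on all other vectors.

\subsection{Two basic lemmas}\label{subsec:basic}

In this subsection, $\bm U_1,\dots,\bm U_n$ are independent with positive densities $f_1,\dots,f_n$ on $(0,1)^d$. For $x\in[0,1]$, let $\Gc_x$ be generated by the variables $U_{tj}\ind(U_{tj}\le x)$, and let $\mu_t^x$ be the conditional law of $\bm U_t$ given $\Gc_x$. Under $\mu_t^x$ the coordinates not exceeding $x$ are fixed, and the others range over $(x,1)$ with a joint density proportional to $f_t$.

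Given $B\subset[n]$, a \emph{configuration} is a choice $(\bm u_b)_{b\in B}$ of values for the observations in $B$. Two configurations \emph{agree up to $x$} if $u_{bj}\wedge x=u'_{bj}\wedge x$ for all $b$ and $j$. Quantities computed from the second one carry a prime. We write $\Exp_x$ for integration over the observations $t\notin B$ with respect to the $\mu_t^x$. Ties have probability zero and are ignored.

\begin{lemma}\label{lem:mart}
Let $T$ be a bounded function of the sample and let $\Phi_1,\dots,\Phi_n$ be nonnegative ones. Suppose that
\begin{equation}\label{eq:hyp}
|\Exp_x(T-T')|\le\Exp_x(\Phi_b+\Phi_b')
\end{equation}
for all $b$ and $x$ and all configurations of $B=\{b\}$ that agree up to $x$. Then, for $1<p\le2$ and with $K$ depending only on $p$ and $d$,
\[
\|T-\Exp T\|_p\le K\Big\|\Big(\sum_{b=1}^n\Phi_b^2\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\begin{proof}
The martingale $M_x=\int T\,\dd(\mu_1^x\otimes\dots\otimes\mu_n^x)$ runs from $\Exp T$ to $T$. As long as $x$ does not pass a coordinate of $\bm U_t$, the measure $\mu_t^x$ is the normalized restriction of a fixed integrable function to a shrinking cube. It is then absolutely continuous in $x$ with respect to the total variation norm. Thus $M$ has paths of finite variation, it jumps only at the points $U_{bj}$, and its quadratic variation $[M]$ is the sum of its squared jumps.

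At $x=U_{bj}$ only the $b$th factor jumps, and $\mu_b^x$ and $\mu_b^{x-}$ are carried by configurations that agree up to $x$. Integrating \eqref{eq:hyp} with respect to $\mu_b^x\otimes\mu_b^{x-}$, and using Fatou's lemma for the left limit, we get
\[
|M_x-M_{x-}|\le2\Phi_b^*,\qquad\text{where }\Phi_b^*=\sup_y\Exp(\Phi_b\mid\Gc_y).
\]
Hence $[M]_1\le4d\sum_b(\Phi_b^*)^2$. The assertion follows from Burkholder's inequality and the vector-valued form of Doob's inequality,
$\|\{\sum_b(\Phi_b^*)^2\}^{1/2}\|_p\le K\|(\sum_b\Phi_b^2)^{1/2}\|_p$ for $1<p<\infty$; see \citet[Section~3.2]{HytNeeVerWei16}.
\end{proof}

To verify \eqref{eq:hyp}, fix $B$ and two configurations that agree up to $x$. Condition further on the set of values that the observations outside $B$ take in each coordinate. What remains random is the \emph{arrangement} $\sigma$, which assigns the values exceeding $x$ to their owners. Its probability is proportional to $W(\sigma)=\prod_{t\notin B}f_t(\bm U_t)$.

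Call an admissible $\bm r$ \emph{blocked} if, in one of the two configurations, one of its entries is the rank of a member of $B$ in the corresponding coordinate. If $\bm r$ is not blocked, then $r_i$ is the rank of a value $v_i$ in the first configuration and of a value $v_i'$ in the second, and both values are owned by observations outside $B$. Since the configurations agree up to $x$, either $v_i=v_i'$ or both exceed $x$.

Within each coordinate, $v_i\mapsto v_i'$ is an increasing injection. By closing each of its maximal chains into a cycle, we extend it to a permutation $\tau_{\bm r}$ of the values. This permutation moves only those $v_i$ and $v_i'$ for which $v_i\ne v_i'$. For a window $t$ disjoint from $B$, put $\chi_t=1$ if $\bm S_t$ is blocked, and otherwise
\[
\chi_t=\frac{|W(\sigma)-W(\tau\sigma)|}{W(\sigma)+W(\tau\sigma)},\qquad\tau=\tau_{\bm S_t}.
\]
Define $\chi_t'$ by interchanging the two configurations, which replaces $\tau_{\bm r}$ by its inverse.

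\begin{lemma}\label{lem:swap}
For every window $t$ disjoint from $B$,
\[
|\Exp_x\{a_t(\bm S_t)-a_t(\bm S_t')\}|\le\Exp_x\{|a_t(\bm S_t)|\chi_t+|a_t(\bm S_t')|\chi_t'\}.
\]
\end{lemma}

\begin{proof}
Condition as above and sum over $\bm r$. For blocked $\bm r$ there is nothing to prove. Otherwise, $\bm S_t=\bm r$ means that the window takes the values $v_i$, and $\bm S_t'=\bm r$ means that it takes the values $v_i'$. Thus $\sigma\mapsto\tau_{\bm r}\sigma$ is a bijection from $\{\bm S_t=\bm r\}$ onto $\{\bm S_t'=\bm r\}$. For $\sigma$ in the first set,
\[
|W(\sigma)-W(\tau_{\bm r}\sigma)|=\chi_t(\sigma)W(\sigma)+\chi_t'(\tau_{\bm r}\sigma)W(\tau_{\bm r}\sigma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:ineq}(a)}\label{subsec:iid}

H\"older's inequality on dyadic strips bounds $\kappa_{\gamma'}$ in terms of $\kappa_\gamma$ for $2\le\gamma'\le\gamma$, so we may assume that $\gamma\le4$. Replacing $c$ by $(1-\eps)c+\eps$ does not increase $\kappa_\gamma$, and for fixed $n$ both sides of the asserted inequality converge as $\eps\to0$. We may therefore also assume that $c$ is bounded away from zero.

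For $t\ne t'$, let $W=c(\bm U_t)c(\bm U_{t'})$, let $W'$ be the same product after exchanging $U_{tj}$ and $U_{t'j}$, and put $\chi_j(t,t')=|W-W'|/(W+W')$. Call $(t,t')$ a \emph{$j$-pair} if $R_{t'j}=R_{tj}+1$. Consider the intervals
\[
I_0=(0,1/n]\cap(0,1/2],\qquad I_i=(2^{i-1}/n,2^i/n]\cap(0,1/2]\quad(i\ge1).
\]
For a fixed $j$, let $N_i$ be the number of $U_{tj}$ in $I_i$, and let $G_i$ be the sum of $\chi_j(t,t')^2$ over the $j$-pairs with $U_{tj}\in I_i$. Lemma~\ref{lem:G} below states that
\begin{equation}\label{eq:G}
\Exp G_i\le K2^{-i},\qquad\Exp\big(\max_i2^iG_i\big)^{\gamma/2}\le K.
\end{equation}
By reflection, the same is true for the upper half of the unit interval.

\medskip\noindent\emph{Verification of \eqref{eq:hyp}.}
Let $\mathcal P_j(u)$ be the set of $j$-pairs $(t,t')$ with $u\le U_{tj}\le1/2$ or $1/2\le U_{t'j}\le u$, and put
\[
\Phi_b=\sum_{j=1}^d\Big\{\sum_{t:\,|R_{tj}-R_{bj}|\le1}a_t^1+\sum_{(t,t')\in\mathcal P_j(U_{bj})}\chi_j(t,t')\,(a_t^1+a_{t'}^1)\Big\}.
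\]
Let $\bm u$ and $\bm u'$ be configurations of $\{b\}$ that agree up to $x$. The $b$th summand of $T_n-T_n'$ is covered by the terms with $t=b$. For the other summands, pass from $\bm u$ to $\bm u'$ one coordinate at a time and apply Lemma~\ref{lem:swap} at each step. All intermediate configurations agree up to $x$. In each of them, $|a_t(\bm R_t)|$ is at most the value of $a_t^1$ under $\bm u$, and at most its value under $\bm u'$.

In the $j$th step, the rank vector of an observation $t$ can be blocked only if $U_{tj}$ is adjacent to $u_j$ or to $u_j'$. These terms are covered by the first inner sum of $\Phi_b$ or $\Phi_b'$. For an unblocked rank vector, $\tau$ is either the identity or the transposition of two consecutive values lying between $u_j$ and $u_j'$. Each such pair $(t,t')$ contributes $\chi_j(t,t')$ once for each of its two members, and it belongs to $\mathcal P_j(u_j)$ under $\bm u$ or to $\mathcal P_j(u_j')$ under $\bm u'$. This proves \eqref{eq:hyp}.

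\medskip\noindent\emph{A Hardy inequality.}
Fix $j$, and let $x_k^2$ be the sum of $(a_t^1+a_{t'}^1)^2$ over the $j$-pairs with $U_{tj}\in I_k$. By the inequalities of Cauchy--Schwarz and Young, the squares of the second inner sum in $\Phi_b$, added over all $b$ with $U_{bj}\le1/2$, are at most
\[
\sum_iN_i\Big(\sum_{k\ge i}G_k^{1/2}x_k\Big)^2\le\Xi\sum_i\Big(\sum_{k\ge i}2^{(i-k)/2}x_k\Big)^2\le K\,\Xi\sum_t(a_t^1)^2,
\]
where $\Xi=\max_i(2^{-i}N_i)\,\max_k(2^kG_k)$. The first maximum has bounded moments of all orders, because $2^{-i}N_i$ has mean at most one and its deviation from the mean is $O(2^{-i/2})$ in every $L^k$. Fix $\gamma'\in(2,\gamma)$. By \eqref{eq:G}, $\|\Xi^{1/2}\|_{\gamma'}\le K$. The upper half of the interval is symmetric, and the squares of the first inner sum add up to at most $9\sum_t(a_t^1)^2$. Define $p>1$ by $1/p=1/2+1/\gamma'$. Lemma~\ref{lem:mart} and H\"older's inequality give
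\begin{equation}\label{eq:star}
\|T_n-\Exp T_n\|_p\le K\Big\{\sum_t\Exp(a_t^1)^2\Big\}^{1/2}.
\end{equation}

\medskip\noindent\emph{Removal of the local maximum.}
Put $P(\bm r)=\Prob(\bm R_1=\bm r)$ for $\bm r\in\Z^d$, and let $\bm e_j$ be the $j$th unit vector. For $1\le r_j<n$, exchanging $U_{1j}$ with the next larger value maps $\{\bm R_1=\bm r\}$ onto $\{\bm R_1=\bm r+\bm e_j\}$ and preserves Lebesgue measure. Moreover, $(\sqrt W-\sqrt{W'})^2\le\chi_j^2\,(W+W')$. The triangle inequality in $L^2$, exchangeability and \eqref{eq:G} now yield
\[
\sum_{\bm r\in\Z^d}\big\{P(\bm r+\bm e_j)^{1/2}-P(\bm r)^{1/2}\big\}^2\le\frac2n+\frac2n\,\Exp\sum_{j\text{-pairs}}\chi_j(t,t')^2\le\frac Kn,
\]
where the term $2/n$ accounts for $r_j\in\{0,n\}$. By the triangle inequality, the bound $K/n$ extends to all shifts $\bm e\in\{-1,0,1\}^d$.

Let $\mathcal B$ be the set of $\bm r$ such that $P(\bm r+\bm e)>4P(\bm r)$ for some such $\bm e$. In that case $P(\bm r)\le\{P(\bm r+\bm e)^{1/2}-P(\bm r)^{1/2}\}^2$, whence $\Prob(\bm R_1\in\mathcal B)\le K/n$. By the Cauchy--Schwarz inequality,
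\[
\sum_t\Exp\{|a_t(\bm R_t)|\ind(\bm R_t\in\mathcal B)\}\le K\sqrt n\,\|a\|_2.
\]
It thus suffices to consider arrays that vanish on $\mathcal B$. For these,
\[
\Exp(a_t^1)^2\le\sum_{\bm r}a_t(\bm r)^2\sum_{\bm e}P(\bm r+\bm e)\le4\cdot3^d\,\Exp\{a_t(\bm R_t)^2\},
\]
and \eqref{eq:star} completes the proof.\qed

\subsection{Proof of Theorem~\ref{theo:ineq}(b)}\label{subsec:ts}

We work with $Y_{tj}=\logit U_{tj}$. Write $u(y)=1/(1+e^{-y})$, and let $\rho=u(1-u)$ be the logistic density. Given $Z$, the logarithm of the density of $\bm Y_t$ is Lipschitz for the $\ell^1$-norm with constant $\Lambda_t=L(Z_t)+1$. Let $N_j(y)=\sum_t\ind(Y_{tj}\le y)$. A sequence is called \emph{negligible} if it is $O(n^{-k})$ for every $k$.

Since $\Var(T_n)\le n^2\|a\|_q^2$, only large $n$ need be considered. Normalize $\|a\|_q=1$ and put $\eta=1/2-1/q$. The scores exceeding $n^{1/(q-2)}$ in absolute value contribute a sum with second moment at most $n^2\cdot n^{-1}$. At most $Kn^\eta$ windows contain a rank outside $[n^\eta,n-n^\eta]$. By H\"older's inequality, their contribution has $L^q$-norm at most $Kn^{\eta+1/q}=K\sqrt n$. Hence we may assume that
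\begin{equation}\label{eq:red}
\|a\|_q\le1,\qquad|a_t|\le n^{1/(q-2)},\qquad a_t=0\text{ outside }[n^\eta,n-n^\eta]^D.
\end{equation}
Let $\Lambda_t^\ell$ be the largest $\Lambda_{s'}$ such that $|R_{s'j}-R_{sj}|\le\ell$ for some $j$ and some $s$ in window $t$. Define
\begin{align*}
A_j^\ell(y)&=\sum_{t=1}^{n-m}\sum_{s=t}^{t+m}a_t^\ell\Lambda_t^\ell\,\ind\{|R_{sj}-N_j(y)|\le2\ell\},\\
\phi_b^\ell&=\sum_{j=1}^d\Big\{A_j^\ell(Y_{bj})+\Big|\int_0^{Y_{bj}}A_j^\ell(y)\,\dd y\Big|\Big\}.
\end{align*}
We need two lemmas. In the first, Section~\ref{subsec:basic} is applied conditionally on $Z$, and a configuration also specifies $(Z_b)_{b\in B}$.

\begin{lemma}\label{lem:phi1}
If $|B|\le\ell$ and two configurations of $B$ agree up to $x$, then
\[
|\Exp_x(T_n-T_n')|\le2\sum_{b\in B}\Exp_x\{\phi_b^\ell+(\phi_b^\ell)'\}.
\]
\end{lemma}

\begin{lemma}\label{lem:phi2}
Suppose that \eqref{eq:red} holds and $2<p<q$. Then $\sum_{b=1}^n\Exp(\phi_b^\ell)^p\le K\ell^Kn$ for all $\ell\le n^{\eta/2}$ and all large $n$.
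\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:ineq}(b)]
Fix $p\in(2,q)$. Lemma~\ref{lem:phi2} implies that $\sum_b\|\phi_b^\ell\|_p^2\le K\ell^Kn$. By Lemmas~\ref{lem:mart} and~\ref{lem:phi1},
\[
\Exp\Var(T_n\mid Z)\le K\sum_b\Exp(\phi_b^1)^2\le Kn.
\]
It remains to bound the variance of $F(Z)=\Exp(T_n\mid Z)$, which is a function of $Z_1,\dots,Z_n$. We combine martingale differences with a coupling, as in \citet{ChaColKulRed07}. Let $\mathcal F_b=\sigma(Z_1,\dots,Z_b)$ and $\Delta_b=\Exp(F\mid\mathcal F_b)-\Exp(F\mid\mathcal F_{b-1})$.

By \citet{Gol79}, two laws on a sequence space can be coupled so that, for every $k$, the probability of a disagreement at some index $\ge k$ equals the total variation distance between the laws of the sequences from index $k$ on. Apply this to the conditional laws of $(Z_1,\dots,Z_n)$ given $\mathcal F_b$ and given $\mathcal F_{b-1}$. We obtain a sequence $Z'$, distributed like $Z$, with $\Delta_b=\Exp\{F(Z)-F(Z')\mid\mathcal F_b\}$. It coincides with $Z$ outside $\{b,\dots,b+\Theta-1\}$, where $\Theta\ge1$ and $\Prob(\Theta>\ell)\le2\beta(\ell)$.

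On the event $\Theta=\ell$, use Lemma~\ref{lem:phi1} with $B=\{b,\dots,b+\ell-1\}\cap[n]$ and with nothing uncovered. Integrating over the two configurations gives
\[
|F(Z)-F(Z')|\le\bar\phi(Z)+\bar\phi(Z'),\qquad\bar\phi(Z)=2\sum_{t\in B}\Exp(\phi_t^\ell\mid Z).
\]
The event $\Theta>n^{\eta/2}$ has negligible probability, and $|F|$ is bounded by a power of $n$. By H\"older's inequality, with $\beta(0)=1$,
\[
\Var F(Z)=\sum_b\Exp\Delta_b^2\le K\sum_{\ell\le n^{\eta/2}}\beta(\ell-1)^{1-2/p}\,\ell^2\sum_t\|\phi_t^\ell\|_p^2+o(1)\le Kn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi1}]
We drop the superscript $\ell$ from $A_j^\ell$. The function $N_j$ and the ranks of the observations outside $B$ differ by at most $\ell$ between the two configurations. By Lemma~\ref{lem:swap} and symmetry, it is enough to bound three contributions from the first configuration.

The windows that meet $B$ contribute at most $\sum_{b\in B}A_1(Y_{b1})$.

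If a window $t$ disjoint from $B$ is blocked, then $R_{sj}=R'_{bj}$ for some $s$ in the window, some $j$ and some $b\in B$. Hence $|R'_{sj}-N_j'(Y'_{bj})|\le\ell$, and these windows contribute at most $\sum_{b\in B}\sum_jA_j'(Y'_{bj})$.

Now let $\bm S_t$ be unblocked. Closing a monotone chain at most doubles its length, so $\tau$ displaces the values by at most $2\sum_i|v_i-v_i'|$ in total. The logarithmic mean is at most the arithmetic mean, whence
\[
\chi_t\le\tfrac12|\log W(\sigma)-\log W(\tau\sigma)|\le\Lambda^*\sum_i|v_i-v_i'|,
\]
where $\Lambda^*$ is the largest $\Lambda_s$ among the owners of the $v_i$ and $v_i'$. In both configurations, the ranks of $v_i$ and $v_i'$ differ by at most $\ell$. Thus $\Lambda^*$ is at most $\Lambda_t^\ell$, and also at most $(\Lambda_t^\ell)'$.

Suppose that $v_i=Y_{sj}$ and that $y$ lies strictly between $v_i$ and $v_i'$. Then $N_j(y)\ne N_j'(y)$, and $R_{sj}$ lies between these two numbers. Consequently, $y$ lies between $Y_{bj}$ and $Y'_{bj}$ for some $b\in B$, and both $|R_{sj}-N_j(y)|$ and $|R'_{sj}-N_j'(y)|$ are at most $2\ell$. Writing $|v_i-v_i'|$ as an integral over $y$, we see that the unblocked windows contribute at most
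\[
\sum_{b\in B}\sum_j\Big|\int_{Y_{bj}}^{Y'_{bj}}A_j\wedge A_j'\,\dd y\Big|\le\sum_{b\in B}\sum_j\Big\{\Big|\int_0^{Y_{bj}}A_j\,\dd y\Big|+\Big|\int_0^{Y'_{bj}}A_j'\,\dd y\Big|\Big\}.
\]
Adding the corresponding bounds for the second configuration gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi2}]
Fix $j$, and let $\alpha_r$ be the value of $A_j^\ell$ on the set $\{y:N_j(y)=r\}$. By \eqref{eq:red}, $\alpha_r=0$ unless $n^\eta/2\le r\le n-n^\eta/2$. Lemma~\ref{lem:local}(i) and \eqref{eq:red} give
\[
\sum_t\Exp(a_t^\ell)^q\le\sum_t\sum_{\bm r}|a_t(\bm r)|^q\,\Prob(|\bm S_t-\bm r|_\infty\le\ell)\le K\ell^Dn.
\]
For every $k$ we also have $\sum_t(\Lambda_t^\ell)^k\le K\ell\sum_s\Lambda_s^k$. Each $\alpha_r$ is a sum of at most $K\ell$ terms $a_t^\ell\Lambda_t^\ell$, and each such term occurs for at most $K\ell$ values of $r$. Hence, for $p<p_1<q$, H\"older's inequality yields
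\begin{equation}\label{eq:alpha}
\sum_r\Exp\alpha_r^{p_1}\le K\ell^Kn.
\end{equation}
Since $A_j^\ell(Y_{bj})=\alpha_{R_{bj}}$, this takes care of the first term in $\phi_b^\ell$.

For the integral we use the intensity $H_j$, the exponential variables $\xi_{jr}$ and the relative error $\delta_j$ introduced in Section~\ref{sec:aux}. If $\delta_j(y)\le1/2$, then $H_j(y)\ge n\rho(y)/2$. In this case $N_j(y)+1\le5H_j(y)$ for $y\le0$, and $n-N_j(y)\le5H_j(y)$ for $y\ge0$. For $Y_{bj}<0$, therefore,
\[
\int_{Y_{bj}}^0A_j^\ell(y)\ind\{\delta_j(y)\le1/2\}\,\dd y\le5\sum_{r=R_{bj}}^{n-1}\frac{\alpha_r\xi_{j,r+1}}r,
\]
and a symmetric bound holds for $Y_{bj}>0$. Hardy's inequality states that $\sum_k(\sum_{r\ge k}x_r/r)^p\le p^p\sum_rx_r^p$ for $x_r\ge0$. The $p$th powers of these integrals thus add up to at most $K\sum_r(\alpha_r\xi_{j,r+1})^p$. By \eqref{eq:alpha} and H\"older's inequality, the expectation of this sum is at most $K\ell^Kn$.

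The rest of each integral is at most $\max_r\alpha_r$ times the Lebesgue measure of
\[
\{y:n^\eta/2\le N_j(y)\le n-n^\eta/2,\ \delta_j(y)>1/2\}.
\]
A given $y$ belongs to this set with probability at most $2n\rho(y)$. By Lemma~\ref{lem:hazard}(iii), this probability is also negligible, uniformly in $y$. Minkowski's inequality shows that all moments of the measure of the set are negligible. In view of \eqref{eq:alpha}, so is this part of the sum.
\end{proof}

\subsection{Proofs of Theorems~\ref{theo:clt} and~\ref{theo:nec}}

\begin{proof}[Proof of Theorem~\ref{theo:clt}]
\emph{Smooth scores.} Let $J$ be smooth with compact support, and let $a_n(\bm r)=J(\bm r/n)$. We have $R_{tj}/n=U_{tj}+n^{-1/2}\mathbb G_{nj}(U_{tj})$, where $\mathbb G_{nj}$ is the uniform empirical process of the $j$th coordinate. This process converges weakly to a continuous limit \citep[Chapter~7]{Rio17}. Let $j(i)$ be the coordinate to which the $i$th entry of a window belongs. By Taylor's formula,
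\[
X_n:=\frac{T_n-n\mu}{\sqrt n}=\frac1{\sqrt n}\sum_t\{J(\bm V_t)-\mu\}+\sum_{i=1}^D\frac1n\sum_t\partial_iJ(\bm V_t)\,\mathbb G_{nj(i)}(V_{ti})+o_P(1).
\]
Approximate $\mathbb G_{nj(i)}$ by a step function on a fixed grid and apply the ergodic theorem. This shows that the inner average equals $\int\partial_iJ(\bm v)\mathbb G_{nj(i)}(v_i)\,\dd C(\bm v)+o_P(1)$. By \eqref{eq:corr2},
\begin{equation}\label{eq:smooth}
X_n=\frac1{\sqrt n}\sum_{t=1}^n\tilde J(\bm V_t)+o_P(1).
\end{equation}
The variance of $X_n$ is bounded. This follows from the Efron--Stein inequality for random samples, and from Theorem~\ref{theo:ineq}(b) for time series. Being tight, $X_n$ is then uniformly integrable, and $\Exp X_n\to0$. This proves the representation for smooth $J$. For random samples we have not used any assumption on $C$, provided $J_i^*$ is defined by \eqref{eq:corr2}.

\medskip\noindent\emph{Continuity of $J\mapsto\tilde J$.} Put $\psi(v)=\Exp\{|J\lambda_i|(\bm V)\mid V_i=v\}$. The last term in \eqref{eq:corr} is bounded in absolute value by
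\begin{equation}\label{eq:psi}
2\int_0^1v(1-v)\psi(v)\,\dd v+\Big|\int_u^{1/2}\psi(v)\,\dd v\Big|.
\end{equation}
Under Condition~\ref{cond:iid}, we have $\psi(v)^2\le\Exp(J^2\mid V_i=v)\,\Exp(\lambda_i^2\mid V_i=v)$ and $\kappa_2<\infty$. Split the integrals dyadically and apply the inequalities of Cauchy--Schwarz and Young as in Section~\ref{subsec:iid}. This bounds the $L^2(\dd u)$-norm of \eqref{eq:psi} by $K\|J\|_{L^2(C)}$; compare \citet[Section~4.7]{BicKlaRitWel93}.

Under Condition~\ref{cond:ts}, the density $c(\bm v)=\Exp\prod_{s=0}^mf(\bm u_s\mid Z_s)$, where $\bm v=(\bm u_0,\dots,\bm u_m)$, is locally Lipschitz. Moreover, $V_i(1-V_i)|\lambda_i(\bm V)|\le\Exp\{\max_{0\le s\le m}L(Z_s)\mid\bm V\}$. For $2<p<q$, the function $v(1-v)\psi(v)$ therefore has $L^p$-norm at most $K\|J\|_{L^q(C)}$, and Hardy's inequality gives the same bound for \eqref{eq:psi}.

In both cases $\tilde J$ is centred. Using Davydov's covariance inequality in the second case, we conclude that
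\begin{equation}\label{eq:lin}
\Big\|\frac1{\sqrt n}\sum_{t=1}^n\tilde J(\bm V_t)\Big\|_2\le K\|J\|_{L^q(C)}.
\end{equation}
The sum is asymptotically $N(0,\sigma_J^2)$ by the central limit theorem for independent or mixing sequences \citep[Chapter~4]{Rio17}.

\medskip\noindent\emph{General scores.} Choose a smooth $J_0$ with compact support such that $\|J-J_0\|_{L^q(C)}\le\eps$. By \eqref{eq:scores}, the arrays $b_n=a_n-J_0(\cdot/n)$ satisfy $\limsup_n\|b_n\|_q\le\eps$. Apply Theorem~\ref{theo:ineq} to $b_n$, the bound \eqref{eq:lin} to $J-J_0$, and the first step to $J_0$. The remainder in the asserted representation is then the sum of an $o_P(1)$-term and a term whose $L^1$-norm is eventually at most $K\eps$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nec}]
Let $J$ be smooth with compact support, define $\tilde J$ through \eqref{eq:corr2}, and write $\|\cdot\|$ for the norm of $L^2(C)$. For $a_n=J(\cdot/n)$, the first step of the preceding proof shows that $n^{-1/2}(T_n-\Exp T_n)\weak N(0,\|\tilde J\|^2)$. Also, $\Exp\{a_n(\bm R_1)^2\}\to\|J\|^2$. Suppose that there were such functions $J_k$ with $\|J_k\|\to0$ and $\|\tilde J_k\|\to\infty$. Then the scores $J_{k(n)}(\cdot/n)$ would violate the hypothesis if $k(n)\to\infty$ slowly enough. Hence $\|\tilde J\|\le K\|J\|$. If $\varrho<1$ denotes the maximal correlation, it follows that
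\[
(1-\varrho)\big(\|J_1^*\|^2+\|J_2^*\|^2\big)\le\|J_1^*+J_2^*\|^2\le K\|J\|^2.
\]
For smooth $h$ with compact support in $(0,1)$, we obtain
\[
\Big|\int\partial_jJ(\bm v)\,h(v_j)\,\dd C(\bm v)\Big|=\Big|\int_0^1J_j^*h'\,\dd u\Big|\le K\|J\|\,\|h'\|_2.
\]
By the Riesz representation theorem, the distributional $j$th derivative of the measure $h(v_j)\,\dd C$ is $\lambda\,\dd C$ for some $\lambda$ with $\|\lambda\|\le K\|h'\|_2$. Choose $h=1$ on $(u/2,1-u/2)$, with $\|h'\|_2^2\le K/u$. Since $u$ is arbitrary, both first derivatives of the measure $\dd C$ are locally finite measures, so it has a density $c$. Then $\partial_jc=\lambda c$ on the strip where $h=1$. Hence $c\in W^{1,1}_{\rm loc}$, and $\Exp\{\lambda_j^2\,\ind(u\le U_{0j}\le1-u)\}\le K/u$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:models} and Theorem~\ref{theo:mu}}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
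(i) Call a function of $\bm y$ \emph{tame} if all its derivatives of positive order are bounded. The functions $u_j$, $z_j=-\log u_j$ and $\log z_j$ are tame. The Frank density is smooth and positive on the closed square, which settles this case.

Up to a constant, the Clayton log-density is a linear combination of the $z_j$ and $\log G$, where $G=\sum_je^{\theta z_j}-d+1$. Every derivative of $G$ is $O(G)$, so $\log G$ is tame.

For the Gumbel copula, put $A=(z_1^\theta+z_2^\theta)^{1/\theta}$. Then
\[
\log c=z_1+z_2-A+(\theta-1)\log(z_1z_2)+(1-2\theta)\log A+\log(A+\theta-1).
\]
Here $\log A$ is tame, and hence so is the last term. The function $A$ is tame because $\partial A/\partial y_j=(z_j/A)^{\theta-1}\,\dd z_j/\dd y_j$ and $z_j\le A$.

For the Student copula, let $x_j$ be the Student quantile of $u_j$. Then $\dd x_j/\dd y_j=h(x_j)$ for a function $h$ with $h^{(k)}(x)=O\{(1+|x|)^{1-k}\}$. Up to a constant, $\log c$ is a linear combination of terms $\log(1+Q)$, with $Q$ a positive definite quadratic form in some of the $x_j$. The $k$th derivatives of such a term are $O\{(1+Q)^{-k/2}\}$, so it is tame.

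For the Gaussian copula, let $x_j$ be the normal quantile of $u_j$ and $\varphi$ the normal density. Then $\lambda_j=\{x_j-(\Sigma^{-1}\bm x)_j\}/\varphi(x_j)$. The numerator is normal and independent of $x_j$, and $u_j(1-u_j)\le K\varphi(x_j)$.

\smallskip
(ii) Let $p$ be the density of $(\bm Y_0,\bm Y_1)$ and $p_1$ that of $\bm Y_0$. Every derivative of $p$ is $O(p)$. Hence $\log p_1$ is Lipschitz, and
\[
p^\circ=\prod_{i=1}^{2d}(1-\eps^2\partial_i^2)\,p
\]
is a positive probability density if $\eps$ is small. Taking Fourier transforms shows that $p=p^\circ*(k\otimes k)$, where $k(\bm y)=(2\eps)^{-d}e^{-|\bm y|_1/\eps}$.

Given the chain, draw the vectors $\zeta_t=(\zeta_t',\zeta_t'')\in\R^{2d}$ independently, with densities
\[
p^\circ(\zeta_t)\,k(\bm Y_t-\zeta_t')\,k(\bm Y_{t+1}-\zeta_t'')/p(\bm Y_t,\bm Y_{t+1}).
\]
Then $\bm Y_t$ and $\bm Y_{t+1}$ are independent given $\zeta_t$, so $\dots,\bm Y_t,\zeta_t,\bm Y_{t+1},\zeta_{t+1},\dots$ is a Markov chain. Given all the $\zeta_t$, the $\bm Y_t$ are thus independent, with densities proportional to $k(\bm y-\zeta''_{t-1})k(\bm y-\zeta'_t)/p_1(\bm y)$. Condition~\ref{cond:ts} holds with $Z_t=(\zeta_{t-1},\zeta_t)$ and constant $L$. The mixing coefficient of $Z$ at lag $\ell+2$ is at most that of the chain at lag $\ell$.

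\smallskip
(iii) We may assume that $\bm X_t$ is Gaussian with standard margins. For small $\eps$, the spectral density remains rational and positive definite after subtracting that of white noise with covariance $\eps^2I$. In law, therefore, $\bm X_t$ is the sum of such a noise and an independent Gaussian ARMA process $Z_t$. The latter is geometrically $\beta$-mixing \citep{Mok88}. Finally,
\[
u_j(1-u_j)\,|\partial_j\log f(\bm u\mid z)|=\frac{u_j(1-u_j)}{\varphi(x_j)}\,\Big|x_j-\frac{x_j-z_j}{\eps^2}\Big|\le K(1+|z_j|)
\]
by the bound for Mills' ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mu}]
Choose $q\in(2,1/\omega)$ and $0<\eta<1/2-\omega$, and let $\Ic_n$ and $\pi$ be as in Lemma~\ref{lem:local}. Write $\pi(b)=\sum_{\bm r}b(\bm r)\pi(\bm r)$. We claim that, for arrays with $\max|b_n|=O(n^\omega)$,
\begin{equation}\label{eq:apriori}
\limsup_n\frac1{\sqrt n}\,\Exp\Big|\sum_{t=1}^{n-m}\{b_n(\bm S_t)-\pi(b_n)\}\Big|\le K\limsup_n\pi(|b_n|^q)^{1/q}.
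\end{equation}
At most $Kn^\eta$ of the $\bm S_t$ lie outside $\Ic_n$. The $\pi$-mass of the complement of $\Ic_n$ is $O(n^{\eta-1})$. This is obvious for vectors with an extreme entry. For the other inadmissible vectors, use that given $Z$ the $U_{tj}$, $t\in\Z$, are independent with densities at most $\Lambda_t/\{u(1-u)\}$, and apply H\"older's inequality. Since $\eta+\omega<1/2$, we may thus assume that $b_n$ vanishes outside $\Ic_n$. Then \eqref{eq:apriori} follows from Theorem~\ref{theo:ineq}(b) and the two parts of Lemma~\ref{lem:local}.

For both choices of $a_n$ we have $\max|a_n|=O(n^\omega)$. The step functions $J_n=a_n(\lceil n\,\cdot\rceil)$ are bounded by $Kg^{-\omega}$ and converge to $J$ almost everywhere, hence in $L^q(C)$. Let $J_0$ be smooth with compact support, and note that $\pi\{J_0(\cdot/n)\}=\int J_0\,\dd C+O(1/n)$. Apply \eqref{eq:apriori} to $a_n-J_0(\cdot/n)$, \eqref{eq:smooth} to $J_0$, and \eqref{eq:lin} to $J-J_0$. Letting $J_0\to J$ in $L^q(C)$ gives the representation with centring constant $\pi(a_n)=\Exp J_n(\bm V)$.

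It remains to show that $\Exp(J_n-J)(\bm V)=o(n^{-1/2})$ for cell averages. The cells with an entry outside $[n^\eta,n-n^\eta]$ contribute $O(n^{(\eta-1)(1-\omega)})$. The event $\max_{0\le s\le m}\Lambda_s>n^{\eta/2}$ has negligible probability. Off this event, the conditional density of $\bm V$ given $Z$ varies on each remaining cell by a factor $1+O\{n^{\eta/2}/(ng)\}$. Since $J_n-J$ has integral zero over each cell, these cells contribute at most
\[
Kn^{\eta/2-1}\,\Exp\big[g(\bm V)^{-1-\omega}\ind\{g(\bm V)\ge n^{\eta-1}/4\}\big]=O(n^{\eta/2+\omega-1}).
\]
Both bounds are $o(n^{-1/2})$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:G}
In the setting of Section~\ref{subsec:iid}, the bounds \eqref{eq:G} hold with a constant depending only on $\gamma$ and $\kappa_\gamma$.
\end{lemma}

\begin{proof}
Write $c(v,\bm w)$, where $v$ is the $j$th coordinate, and put $\iota(v)=\int|\lambda_j|^\gamma c(v,\bm w)\,\dd\bm w$. The functions $g_v=c(v,\cdot)^{1/\gamma}$ are unit vectors in $L^\gamma$, and their derivative in $v$ has norm $\iota(v)^{1/\gamma}/\gamma$. Given the $j$th coordinates of the sample, the remaining coordinates of different observations are independent with densities $c(v,\cdot)$. We have $|W-W'|\le\gamma|W^{1/\gamma}-W'^{1/\gamma}|(W+W')^{1-1/\gamma}$. For two observations with $j$th coordinates $v<v'$, therefore, the conditional expectation of $\chi_j^\gamma$ is at most
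\[
\gamma^\gamma\|g_v\otimes g_{v'}-g_{v'}\otimes g_v\|_\gamma^\gamma\le(2\gamma)^\gamma\|g_v-g_{v'}\|_\gamma^\gamma\le2^\gamma(v'-v)^{\gamma-1}\int_v^{v'}\iota(u)\,\dd u.
\]
Let $U_{(r)}$ be the order statistics of the $j$th coordinate. For $e\in\{1,2\}$, let $\chi_{r,e}$ be the value of $\chi_j$ for the observations with ranks $r$ and $r+e$, and put $\Delta_{r,e}=U_{(r+e)}-U_{(r)}$. Let $i\ge1$ be such that $I_i\ne\emptyset$, and put $u_i=2^{i-2}/n<1/4$. If $U_{(r)}\in I_i$ and $\Delta_{r,e}\le u_i$, then both values lie in $[u_i,1-u_i]$ and we use the last display. If $\Delta_{r,e}>u_i$, we use $\chi_{r,e}\le1\le\Delta_{r,e}/u_i$. A uniform spacing that covers a given point, or starts at it, has $k$th moment $O(n^{-k})$. Hence
\begin{equation}\label{eq:chi}
\Exp\sum_r\chi_{r,e}^\gamma\ind(U_{(r)}\in I_i)\le Kn^{1-\gamma}\int_{u_i}^{1-u_i}\iota(u)\,\dd u+K2^i(nu_i)^{-\gamma}\le K2^{i(1-\gamma)}.
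\end{equation}
The same argument with $\gamma=2$ gives $\Exp G_i\le K2^{-i}$. For $i=0$, note that $G_0\le N_0$, which has bounded moments.

Let $G_i^{(b)}$ be $G_i$ computed without observation $b$, and let $r=R_{bj}$. The difference $G_i-G_i^{(b)}$ involves at most the three terms $\chi^2_{r-1,1}$, $\chi^2_{r,1}$ and $\chi^2_{r-1,2}$, each only if its lower value lies in $I_i$. Martingale differences satisfy $\Exp|\sum_bD_b|^k\le2\sum_b\Exp|D_b|^k$ for $1\le k\le2$ \citep{BahEss65}. For the Doob martingale of $G_i$ we have $\|D_b\|_k\le2\|G_i-G_i^{(b)}\|_k$. With $k=\gamma/2$, \eqref{eq:chi} yields
\[
\Exp|2^i(G_i-\Exp G_i)|^{\gamma/2}\le K2^{i\gamma/2}\,2^{i(1-\gamma)}=K2^{-i(\gamma/2-1)}.
\]
This is summable over $i$, which proves the second bound in \eqref{eq:G}.
\end{proof}

For the rest of this section, assume Condition~\ref{cond:ts}, fix $\eta\in(0,1/2)$ and use the logistic scale of Section~\ref{subsec:ts}. Given $Z$, let $h_{tj}(y)$ be the intensity of the process $y\mapsto\ind(Y_{tj}\le y)$ in the filtration of Section~\ref{subsec:basic}. It vanishes for $y>Y_{tj}$. For $y\le Y_{tj}$, it is the value at $y$ of the conditional density of $Y_{tj}$ given everything uncovered before $y$. It is a function of $(Z_t,\bm Y_t)$, and $\Exp h_{tj}(y)=\rho(y)$.

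Log-Lipschitz continuity passes to marginal densities, and a density on a half-line or on $\R$ whose logarithm is $\Lambda$-Lipschitz is bounded by $\Lambda$. Thus $h_{tj}\le\Lambda_t$, and H\"older's inequality gives
\begin{equation}\label{eq:hmom}
\Exp\, h_{tj}(y)^k\le K\rho(y)^{1-\eps}\qquad(k\ge1,\ \eps>0).
\end{equation}
The same two bounds hold for the conditional density of $Y_{tj}$ given $Z$. Put
\begin{gather*}
H_j=\sum_th_{tj},\qquad\xi_{jr}=\int H_j(y)\ind\{N_j(y)=r-1\}\,\dd y,\\
\delta_j(y)=\frac{|H_j(y)-n\rho(y)|+|N_j(y)-nu(y)|+1}{n\rho(y)}.
\end{gather*}

\begin{lemma}\label{lem:hazard}
\begin{itemize}
\item[(i)] Given $Z$, the $\xi_{jr}$, $j\in[d]$, $r\in[n]$, are independent standard exponential variables.
\item[(ii)] For all $k\ge1$ and $\eps>0$, we have $\|\delta_j(y)\|_k\le K\rho(y)^{-\eps}\{n\rho(y)\}^{-1/2}$ whenever $n\rho(y)\ge n^\eta/10$.
\item[(iii)] $\sup_y\Prob\{n^\eta/3\le N_j(y)\le n-n^\eta/3,\ \delta_j(y)>n^{-\eta/4}\}$ is negligible.
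\end{itemize}
The assertions remain true, with $r\le n-m-1$ in (i), if $m+1$ observations are omitted from the sums defining $N_j$ and $H_j$.
\end{lemma}

\begin{proof}
(i) This is the time change theorem of \citet{Mey71}; we recall the argument. The $N_j$ have intensities $H_j$ and no common jumps. For $\theta_{jr}\ge0$, the stochastic exponential
\[
\prod_j\prod_{r\le N_j(x)}(1+\theta_{jr})\,\exp\Big\{-\sum_j\int_{-\infty}^x\theta_{j,N_j(y)+1}H_j(y)\,\dd y\Big\}
\]
is a bounded local martingale starting from one. Letting $x\to\infty$ gives $\Exp\{\exp(-\sum\theta_{jr}\xi_{jr})\mid Z\}=\prod(1+\theta_{jr})^{-1}$.

(ii) The sequence $(Z_t,\bm Y_t)$ has the same $\beta$-mixing coefficients as $Z$. By Theorem~4.1 of \citet{ShaYu96}, centred functions $\zeta_t$ of a geometrically mixing stationary sequence satisfy
\[
\Big\|\sum_{t=1}^n\zeta_t\Big\|_k\le K\big(n^{1/2}\|\zeta_1\|_v+n^{2/k}\|\zeta_1\|_{2k}\big),\qquad2<v\le k.
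\]
Apply this to $h_{tj}(y)-\rho(y)$ and to $\ind(Y_{tj}\le y)-u(y)$, and use \eqref{eq:hmom}. It suffices to take $v$ close to two and $k\ge4/\eta$. Omitting observations changes each sum by at most the sum of $m+1$ of the $\Lambda_t$.

(iii) If $n\rho(y)\ge n^\eta/10$, use (ii) with $\eps=\eta/8$ and Markov's inequality. Otherwise, assume by symmetry that $y<0$, and let $y_0\in(y,0)$ satisfy $n\rho(y_0)=n^\eta/10$. Then $nu(y_0)\le n^\eta/5$, so $N_j(y)\ge n^\eta/3$ implies $\delta_j(y_0)>1$. This has negligible probability by the first case.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Ic_n$ be the set of admissible $\bm r$ with all entries in $[n^\eta/2,n-n^\eta/2]$. Put $P_t(\bm r)=\Prob(\bm S_t=\bm r)$ and $\pi(\bm r)=\Prob(\lceil n\bm V\rceil=\bm r)$. There is a negligible sequence $\eps_n$ such that the following holds for all large $n$ and all $t$.
\begin{itemize}
\item[(i)] If $\bm r,\bm r'\in\Ic_n$ and $|\bm r-\bm r'|_\infty\le n^{\eta/2}$, then $P_t(\bm r')\le K\pi(\bm r)+\eps_n$ and $\pi(\bm r)\le KP_t(\bm r)+\eps_n$.
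\item[(ii)] If $q>2$ and the array $b$ vanishes outside $\Ic_n$, then
\[
\Big|\sum_{\bm r}b(\bm r)\{P_t(\bm r)-\pi(\bm r)\}\Big|\le Kn^{-1/2}\{\Exp|b(\bm S_t)|^q\}^{1/q}+\eps_n\max|b|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Compute $N_j$, $H_j$ and $\delta_j$ without the observations in window $t$. Let $\bm Y\in\R^D$ be the values in the window. Given $Z$, the vector $\bm Y$ is independent of the other observations; denote its conditional density by $f$. Let $\bm r(\bm y)$ be the rank vector that the window would have if $\bm Y=\bm y$. Put $H(\bm y)=\prod_iH_{j(i)}(y_i)$ and $\bar\Lambda=\max_{t\le s\le t+m}\Lambda_s$.

For $\bm r\in\Ic_n$, the equation $\bm r(\bm y)=\bm r$ places each $y_i$ in a given spacing of the other observations, and it prescribes the order of the $y_i$ that share a spacing. The integral of $H$ over this set is therefore a product of terms $\xi^\nu/\nu!$, with distinct variables $\xi$ from Lemma~\ref{lem:hazard}(i). Its conditional expectation given $Z$ equals one. Let $\pi(\bm r\mid Z)=\Prob(\lceil n\bm V_t\rceil=\bm r\mid Z)$. We obtain the exact identity
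\begin{equation}\label{eq:Q}
\pi(\bm r)=\Exp\{Q(\bm Y)\ind(\bm S_t=\bm r)\},\qquad Q(\bm y)=\frac{\pi\{\bm r(\bm y)\mid Z\}\,H(\bm y)}{f(\bm y)}.
\end{equation}

Let $\Gamma(\bm y)$ be the event that $\bar\Lambda\le n^{\eta/8}$ and $\delta_{j(i)}(y_i)\le n^{-\eta/4}$ for all $i$. By Lemma~\ref{lem:hazard}(iii), the probability that $\bm r(\bm y)\in\Ic_n$ and $\Gamma(\bm y)$ fails is negligible, uniformly in $\bm y$. Both $f(\bm y)$ and $n^{-D}H(\bm y)$ have $L^2$-norm at most $K\prod_i\rho(y_i)^{\eps}$ for some $\eps>0$. For $H$ this follows from \eqref{eq:hmom}. For $f$, note in addition that the conditional density of $\bm Y_s$ is at most $\Lambda_s^{d-1}$ times each of its univariate marginal densities, and hence times their geometric mean. By the Cauchy--Schwarz inequality and integration over $\bm y$,
\begin{equation}\label{eq:bad}
\Exp\big[\{1+Q(\bm Y)\}\,\ind\{\bm S_t\in\Ic_n,\ \Gamma(\bm Y)\text{ fails}\}\big]\quad\text{is negligible.}
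\end{equation}

Now suppose that $\bm r(\bm y)\in\Ic_n$ and that $\Gamma(\bm y)$ holds. Then $n\rho(y_i)\ge n^\eta/10$ for all $i$. Let $f^U$ be the conditional density of $\bm V_t$. By the mean value theorem, $\pi\{\bm r(\bm y)\mid Z\}=n^{-D}f^U(\bm v^*)$ for some $\bm v^*$ in the closed cell of $\bm r(\bm y)$. Thus
\[
Q(\bm y)=\frac{f^U(\bm v^*)}{f^U\{u(y_1),\dots,u(y_D)\}}\prod_{i=1}^D\frac{H_{j(i)}(y_i)}{n\rho(y_i)}.
\]
Since $|v_i^*-u(y_i)|\le(m+2)\rho(y_i)\delta_{j(i)}(y_i)$, we have $|\logit v_i^*-y_i|\le K\delta_{j(i)}(y_i)$. Consequently,
\begin{equation}\label{eq:Q1}
|Q(\bm y)-1|\le K\bar\Lambda\sum_{i=1}^D\delta_{j(i)}(y_i)\le Kn^{-\eta/8}.
\end{equation}
By \eqref{eq:Q}--\eqref{eq:Q1}, each of $P_t(\bm r)$ and $\pi(\bm r)$ is at most twice the other, up to a negligible term. Moreover, points in the cells of $\bm r$ and $\bm r'$ are at logistic distance at most $Kn^{-\eta/2}$. Hence $\pi(\bm r'\mid Z)\le2\pi(\bm r\mid Z)$ if $\bar\Lambda\le n^{\eta/8}$. This proves (i).

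For (ii), let $q'<2$ be the exponent conjugate to $q$. By \eqref{eq:Q}--\eqref{eq:Q1} and H\"older's inequality, it suffices to show that
\[
\Exp\big[\{\bar\Lambda\,\delta_{j(i)}(Y_i)\}^{q'}\ind\{n\rho(Y_i)\ge n^\eta/10\}\big]\le Kn^{-q'/2}.
\]
Condition on $Z$ and integrate out $Y_i$, whose conditional density satisfies \eqref{eq:hmom}. By Lemma~\ref{lem:hazard}(ii) and H\"older's inequality, the left-hand side is at most
\[
K\int_\R\rho(y)^{1-\eps}\{n\rho(y)\}^{-q'/2}\,\dd y
\]
for any $\eps>0$. This is $O(n^{-q'/2})$ if $\eps<1-q'/2$.
\end{proof}

\end{document}
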